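\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{quest}[thm]{Question}

\newcommand{\co}{\operatorname{co}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}

\title{The sharp constant in the discrete Brunn-Minkowski inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\allowdisplaybreaks

\begin{document}
\maketitle

\begin{abstract}
We show that $|A+B|^{1/k}\ge |A|^{1/k}+\big(1-\frac{k+1+o(1)}{2n}\big)|B|^{1/k}$ whenever $A,B\subset\Z^k$, the set $B$ is not covered by $n$ parallel hyperplanes, $|A|\ge2$, and $|A|/|B|$ is large compared with $n^{-k/(k-1)}$. The constant is best possible, and so is the exponent $k/(k-1)$ for $k\ge3$. We also show that for large $n$ the discrete simplex has the least doubling among such sets $B$, which answers a question of van Hintum, Keevash and Tiba.
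\end{abstract}

\section{Introduction}

For non-empty compact sets in $\R^k$, the Brunn-Minkowski inequality says that $\vol^{1/k}$ is superadditive under Minkowski addition. Arithmetic progressions show that volume cannot simply be replaced by cardinality, so a version for finite $A,B\subset\Z^k$ must assume that the sets are far from being lower-dimensional. Gardner and Gronchi \cite{GG} found the best bound when $B$ is only assumed to be full-dimensional. Green and Tao \cite{GT} recovered the continuous bound asymptotically for dense subsets of a large box, and Grynkiewicz and Serra \cite{GS} obtained precise estimates in the plane.

Ruzsa \cite{R06} conjectured that $|A+B|^{1/k}\ge|A|^{1/k}+(1-\eps)|B|^{1/k}$ as soon as $B$ cannot be covered by some number $n_{k,\eps}$ of parallel hyperplanes. Van Hintum, Keevash and Tiba proved this in the following form, and van Hintum \cite{vH} later deduced functional versions.

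\begin{thm}[\cite{HKT}]\label{old}
For all $k$ and $t>0$ there is $c_{k,t}$ such that $|A+B|^{1/k}\ge|A|^{1/k}+(1-c_{k,t}/n)|B|^{1/k}$ whenever $A,B\subset\Z^k$, $|A|\ge t|B|$ and $B$ is not covered by $n$ parallel hyperplanes.
\end{thm}

They asked for the least possible $c_{k,t}$, and whether the simplex $\Delta^k_n=\{x\in\Z_{\ge0}^k:\sum_i x_i\le n\}$ has the least doubling under their hypothesis. We show that for large $n$ the correct constant is $(k+1)/2$, whatever the value of $t$. Moreover, $t$ may tend to zero polynomially in $n$. Throughout, $k\ge2$, and the discrete sets that we add are finite and non-empty.

\begin{thm}\label{main}
For all $k$ and $\eps>0$ there is $C$ such that the following holds for $n\ge C$. If $A,B\subset\Z^k$, $B$ is not covered by $n$ parallel hyperplanes and $|A|\ge\max\{2,\,Cn^{-k/(k-1)}|B|\}$, then
\[ |A+B|^{1/k}\ge|A|^{1/k}+\Big(1-\frac{k+1+\eps}{2n}\Big)|B|^{1/k}. \]
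\end{thm}

Three examples show that this is sharp. Define $e=e(A,B)$ by $|A+B|^{1/k}=|A|^{1/k}+(1-e)|B|^{1/k}$.
\begin{enumerate}
\item[(i)] As $(k!\,|\Delta^k_m|)^{1/k}=m+\frac{k+1}2+O(1/m)$, we have $e(\Delta_m^k,\Delta_n^k)=\frac{k+1+o(1)}{2n}$ as $m,n\to\infty$. Thus the constant is optimal for every ratio $|A|/|B|$.
\item[(ii)] Any $n+k-1$ points are covered by $n$ parallel hyperplanes, but a generic set $G$ of $n+k$ points is not. We have $e(\{0\},G)=(n+k)^{-1/k}$, so singletons must be excluded.
\item[(iii)] As in \cite{HKT}, let $A$ be an interval on a coordinate axis, and let $B$ be the union of $G$ and a longer interval on that axis. Then $|A+B|\le|B|+(n+k+1)|A|$. If $r=|A|/|B|$ is at most $(n+k+1)^{-k/(k-1)}$, this gives $e\ge r^{1/k}/2$, which can have order $n^{-1/(k-1)}$. So for $k\ge3$ the exponent $k/(k-1)$ cannot be increased.
\end{enumerate}

As a consequence, we find the best constants in Ruzsa's conjecture and in Theorem \ref{old} exactly when $\eps$ and $t$ are small.

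\begin{cor}\label{cor}
Let $\eps,t>0$ be sufficiently small in terms of $k$. The least possible $n_{k,\eps}$ is $\lceil\eps^{-k}\rceil-k$, and it is $\Theta_k(\eps^{-(k-1)})$ if one requires $|A|\ge2$. The least possible $c_{k,t}$ is $(m-k)m^{-1/k}$, where $m=\lfloor 1/t\rfloor$.
\end{cor}

For $A=B$ we remove the error term, and so answer the question about the simplex for large $n$. The answer can be negative for small $n$ (see Section \ref{sec:end}).

\begin{thm}\label{simplex}
For every $k$ there is $n_0$ such that if $n\ge n_0$ and $A\subset\Z^k$ is not covered by $n$ parallel hyperplanes, then
\[ \frac{|A+A|}{|A|}\ge\binom{2n+k}{k}\Big/\binom{n+k}{k}, \]
with equality if and only if $A$ is the image of $\Delta^k_n$ under an invertible affine map.
\end{thm}

The right-hand side is $2^k\big(1-\frac{k(k+1)}{4n}+O(n^{-2})\big)$. The closest earlier result is the bound $2^k\big(1-\frac{k+o(1)}{4n}\big)$ of van Hintum and Keevash \cite{HK} (see \cite[Section 4]{HKT}). It requires a second non-degeneracy condition, which excludes the simplex.

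\subsection{The lattice perimeter}

We will derive Theorem \ref{main} from an inequality that identifies the loss in the discrete setting as a boundary integral. Our arguments are by compactness, so lattices and their subsets will be terms of sequences whose index is suppressed. Asymptotic notation refers to these sequences.

A \emph{fine lattice} is a sequence $\Lambda=h_1\Z\times\dots\times h_k\Z$ such that $h:=h_1=\max_ih_i\to0$ and each $h_i/h$ has a limit $\eta_i\in[0,1]$. For $X\sub\Lambda$ we put $\|X\|=|X|\det\Lambda$. For $S\subset\Lambda$ and a fixed convex body $K$ (with non-empty interior), we write $S\to K$ if $S$ lies within distance $o(1)$ of $K$ and $\|S\|\to\vol K$. This implies $\|S\triangle(\Lambda\cap K)\|\to0$.

A \emph{frame} $v$ is a sequence of bases $v_1,\dots,v_k$ of $\Lambda$ such that each $v_i/h$ has a limit $\bar v_i\in\R^k$ and the unit vectors $v_i/|v_i|$ converge to a basis of $\R^k$. We define
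\[ \gamma_v(\nu)=\sum_i|\nu\cdot\bar v_i|,\qquad \gamma(\nu)=\inf_v\gamma_v(\nu),\qquad \Per(K)=\int_{\partial K}\gamma. \]
Boundary integrals are with respect to surface area, and $\gamma$ and $\gamma_v$ are evaluated at the outer unit normal $\nu$. Informally, $h\gamma(\nu)$ is the spacing of the lattice hyperplanes with normal $\nu$.

\begin{thm}\label{perim}
Let $\Lambda$ be a fine lattice and $L,S\subset\Lambda$, with $S\to K$ and $\|L\|=\Omega(1)$. Then
\[ \|L+S\|^{1/k}\ge\|L\|^{1/k}+\big(\|S\|-\tfrac h2\Per(K)-o(h)\big)^{1/k}. \]
\end{thm}

Nothing is assumed about the shape of $L$ or about the rate at which $S\to K$. In the proof we cut both sets into small pieces, as in the Hadwiger-Ohmann proof \cite{HO} of the continuous inequality, and compress each piece in a frame suited to the nearby part of $\partial K$. The points of $S$ on a cut are used on both of its sides, and this pays for the new boundary.

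\subsection{Stability}

To apply Theorem \ref{perim} we only need a qualitative description of the smaller summand, but it must hold uniformly in the ratio of the sizes. Write $w_X(\xi)=\max_{x,y\in X}\xi\cdot(x-y)$.

\begin{thm}\label{stab}
Let $L,S\subset\Z^k$ satisfy $\tau:=(|S|/|L|)^{1/k}\le1$ and $|L+S|\le(1+\tau)^k|L|$. Suppose that $S-S$ generates $\Z^k$ and that the number of parallel hyperplanes needed to cover $S$ tends to infinity. Then $\vol\co(S)\le(1+o(1))|S|$. If $\tau=\Omega(1)$, then also $w_L(\xi)=(1+o(1))w_S(\xi)/\tau$ uniformly in $\xi$.
\end{thm}

For $L=S$ there is a stronger, quantitative theorem of van Hintum, Spink and Tiba \cite{HST}. For distinct summands, \cite{HKT} obtains positive density in a progression. From that paper we take the division into balanced and unbalanced cases, and the use of Petridis' lemma in the latter. The idea of reaching the volume of the convex hull through Pl\"unnecke-type inequalities is due to Ruzsa \cite{R95}.

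\section{Lemmas and tools}

This section contains the results that we quote and the lemmas used in Section \ref{sec:proofs}. We write $m\cdot X$ for the $m$-fold sumset, $x_+=\max\{x,0\}$, and $\Phi(x,y)=(x^{1/k}+y^{1/k})^k$.

\subsection{Progressions and iterated sumsets}

A \emph{progression of rank $r$} in $\Z^k$ is a set $\{g_0+\sum_{i=1}^r x_ig_i: x_i\in\Z,\ 0\le x_i<N_i\}$ with all $g_i\in\Z^k$. It is \emph{$2$-proper} if the sums with $0\le x_i\le 2N_i-2$ are distinct. We need Freiman's theorem and its long range version, due to Nguyen and Vu.

\begin{thm}[see \cite{Bilu}]\label{freiman}
If $X\subset\Z^k$ and $|X+X|=O(|X|)$, then $X$ lies in a $2$-proper progression of rank $O(1)$ and size $O(|X|)$.
\end{thm}

\begin{thm}[{\cite[Theorem 3.2]{NV}}]\label{longrange}
If $0\in X\subset\Z^k$, $\ell\ge2$ and $|\ell\cdot X|\le\ell^{O(1)}|X|$, then $X$ lies in a progression of rank $r=O(1)$ and size $O(\ell^{-r}|\ell\cdot X|)$.
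\end{thm}

\begin{lem}[Petridis \cite{Pet}]\label{petridis}
Suppose that $X$ minimises $\kappa=|X+S|/|X|$ among the non-empty subsets of $L$. Then $|X+S+Y|\le\kappa|X+Y|$ for every finite $Y$. In particular, $|X+m\cdot S|\le\kappa^m|X|$.
\end{lem}

The Steinitz lemma \cite{GrS} states that vectors of norm at most $1$ in a $k$-dimensional normed space, with sum zero, can be ordered so that all partial sums have norm at most $k$. We apply it in the manner of \cite{EW}.

\begin{lem}\label{generate}
Let $\Lambda=\prod_ih_i\Z$ and $R=[-\rho,\rho]^k$, where $\rho\ge\max_ih_i$. Suppose that $0\in D=-D\sub\Lambda\cap R$, that $D$ generates $\Lambda$, and that $|D|=\Omega(|\Lambda\cap R|)$. Then $\Lambda\cap R\sub m\cdot D$ for some $m=O(1)$.
\end{lem}

\begin{proof}
Write $x\in\Lambda\cap R$ as $d_1+\dots+d_m$ with $d_i\in D$ and $m$ minimal. Apply the Steinitz lemma to these vectors and $-x$, and shift the order cyclically so that $-x$ is last. The partial sums $p_i$ then lie in $2kR$. By minimality, the sets $p_{3i}+D$ are disjoint. They lie in $(2k+1)R$, so $m=O(1)$.
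\end{proof}

\subsection{Convex bodies and lattices}

We use two classical inequalities together with their equality cases.

\begin{thm}[Pr\'ekopa-Leindler; Dubuc \cite{Dub}]\label{PL}
Let $\lambda\in(0,1)$ and let $F,G,p\ge0$ be integrable on $\R^d$, with $\int F=\int G>0$ and $p((1-\lambda)x+\lambda y)\ge F(x)^{1-\lambda}G(y)^\lambda$ for all $x,y$. Then $\int p\ge\int F$. If equality holds then, up to null sets, $p$ is log-concave, $F=p(\cdot-\lambda z)$ and $G=p(\cdot+(1-\lambda)z)$ for some $z\in\R^d$.
\end{thm}

\begin{lem}[Minkowski-Radon; see \cite{BF}]\label{centroid}
Let $K\subset\R^k$ be a convex body with centroid $0$ and support function $s_K$. Then $w_K(\nu)\le(k+1)s_K(\nu)$ for each unit vector $\nu$, with equality only if $K$ is a pyramid whose base has outer normal $\nu$. Hence $\int_{\partial K}w_K(\nu)\le(k+1)\int_{\partial K}s_K(\nu)=k(k+1)\vol K$.
\end{lem}

The \emph{lattice width} of $S\subset\Z^k$ is the minimum of $w_S(\xi)$ over non-zero $\xi\in\Z^k$. The following normalisation is standard.

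\begin{lem}\label{normal}
Let $S\subset\Z^k$ have lattice width $w_S(\xi_1)\to\infty$, attained at $\xi_1$. Along a subsequence, an affine change of coordinates turns $\Z^k$ into a fine lattice with $h=1/w_S(\xi_1)$, in such a way that $S\subset[0,1]^k$ and $\co(S)$ converges to a convex body. The first new coordinate is $h\,\xi_1\cdot x$ plus a constant.
\end{lem}

\begin{proof}
By Mahler's basis theorem, $\xi_1$ extends to a basis $\xi_1,\dots,\xi_k$ of $\Z^k$ in which $w_S(\xi_i)$ is at most $k$ times the $i$th successive minimum of the norm $w_S$. The unit ball of this norm is polar to $\co(S-S)$, so it has volume $\Omega(1/\vol\co(S))$. Minkowski's second theorem now gives $\prod_iw_S(\xi_i)=O(\vol\co(S))$; see \cite{Cas} for these facts. In the suitably translated coordinates $\xi_i\cdot x/w_S(\xi_i)$, the hull of $S$ is a subset of $[0,1]^k$ of volume $\Omega(1)$. We conclude by Blaschke's selection theorem.
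\end{proof}

Given a fine lattice, let $I=\{i:\eta_i>0\}$ and $\Gamma=\sum_{i\in I}\eta_i^{-1}\Z e_i$. Each vector of $\Gamma$ is a limit of vectors of $h\Lambda^*$, where $\Lambda^*$ is the dual lattice.

\begin{lem}\label{gap}
If a unit vector $\nu$ is parallel to a primitive vector $\xi$ of $\Gamma$, then $\gamma(\nu)\le1/|\xi|$. For all other unit vectors, $\gamma(\nu)=0$.
\end{lem}

\begin{proof}
Suppose that $\nu_m\ne0$ for some $m\notin I$. Take $v_i=h_ie_i-\lfloor h_i\nu_i/(h_m\nu_m)\rfloor h_me_m$ for $i\in I$, and $v_i=h_ie_i$ otherwise. This is a frame with $\bar v_i=\eta_i(e_i-\nu_ie_m/\nu_m)$, so $\gamma_v(\nu)=0$.

Now let $\nu$ be supported on $I$. Applying a fixed unimodular matrix to $(h_ie_i)_{i\in I}$ gives a frame, and the numbers $\nu\cdot\bar v_i$ are obtained by applying the same matrix to $(\eta_i\nu_i)_{i\in I}$. If $\nu=\xi/|\xi|$ with $\xi\in\Gamma$ primitive, Euclid's algorithm reduces this tuple to $(1/|\xi|,0,\dots,0)$. Otherwise two entries are incommensurable, and it makes all entries arbitrarily small.
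\end{proof}

\begin{lem}\label{count}
If convex bodies $\hat P$ converge to a full-dimensional polytope $P$, then $\|\Lambda\cap\hat P\|\le\vol\hat P+\frac h2\Per(P)+o(h)$.
\end{lem}

\begin{proof}
Let $v$ be a frame, $Q=\sum_i[-v_i/2,v_i/2]$, and $\chi\ge0$ a fixed smooth function. As $Q$ is symmetric, the mean of $\chi$ on $x+Q$ is $\chi(x)+O(h^2)$. Therefore
\[ \det\Lambda\sum_{x\in\Lambda\cap\hat P}\chi(x)\le\int_{\hat P+Q}\chi+O(h^2)=\int_{\hat P}\chi+\frac h2\int_{\partial P}\chi\gamma_v+o(h). \]
For the last step, add the segments one at a time. Each lengthens the chords parallel to it by $|v_i|/2$ at both ends, and so contributes $\frac h2\int_{\partial P}\chi\,|\nu\cdot\bar v_i|+o(h)$.

For each facet $F$ of $P$ choose a frame $v^F$ that nearly attains $\gamma$ at its normal. Then choose a smooth partition of unity $(\chi_F)$ with $\chi_F=1$ on nearly all of $F$. In this way $\sum_F\int_{\partial P}\chi_F\gamma_{v^F}$ can be made arbitrarily close to $\Per(P)$, and summing over $F$ proves the lemma.
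\end{proof}

\subsection{Brunn-Minkowski for down-sets}

To \emph{compress} $X\subset\Z_{\ge0}^k$ in direction $e_i$ is to replace its intersection with each line in that direction by an initial segment of the same size. Let $X^\downarrow$ be the result of compressing in the directions $e_k,\dots,e_1$, in this order. Then $X^\downarrow$ is a down-set and $|X^\downarrow+Y^\downarrow|\le|X+Y|$ (see \cite{GT}). Each point of $X^\downarrow$ lies coordinatewise below a point of $X$, and the projections $\pi_i$ along $e_i$ satisfy $|\pi_iX^\downarrow|\le|\pi_iX|$. Also, $x_1$ takes equally many values on $X^\downarrow$ and on $X$, because before the last compression every non-empty layer meets the first axis.

The next lemma is the Green-Tao bound, essentially in the form used in \cite{HKT}.

\begin{lem}\label{GTlem}
Let $X,Y\subset\Z_{\ge0}^k$, $E=X^\downarrow+[0,1]^k$ and $F=\bigcup_{y\in Y^\downarrow}\prod_i[0,y_i]$. Then $\vol E=|X|$, $\,0\le|Y|-\vol F\le\sum_i|\pi_iY|$ and $\vol(E+F)\le|X+Y|$. Hence
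\[ |X+Y|^{1/k}\ge|X|^{1/k}+\Big(|Y|-\sum_i|\pi_iY|\Big)_+^{1/k}. \]
\end{lem}

\begin{proof}
The volume of $F$ is the number of points of $Y^\downarrow$ with no zero coordinate. As $X^\downarrow+Y^\downarrow$ is a down-set, $E+F\sub X^\downarrow+Y^\downarrow+[0,1]^k$. Now apply Brunn-Minkowski.
\end{proof}

When $B$ is much larger than $A$, it might meet many hyperplanes only because of a long thin spike. We bound the length of such a spike by a truncation argument, similar in spirit to those used for isoperimetric stability \cite{FMP}.

\begin{lem}\label{height}
Let $E,F\subset\R_{\ge0}^k$ be down-sets that are finite unions of closed boxes, with $F\sub[0,1]^k$, $\vol F=\Omega(1)$ and $\tau:=(\vol F/\vol E)^{1/k}\to0$. Suppose that $\vol(E+F)=\Phi(\vol E,\vol F)+D$ with $D=o(\tau^{1-k})$. Then $H:=\max_{x\in E}x_1\le(1+o(1))/\tau+O(D)$.
\end{lem}

\begin{proof}
Let $\phi(x)^{k-1}$ and $\psi(x)^{k-1}$ be the volumes of the sections of $E$ and $F$ at first coordinate $x$. These are non-increasing step functions, which we take to be right-continuous. For $u\in[0,1]$, let $x(u)$ and $y(u)$ be the least heights below which $E$ and $F$ have a proportion $u$ of their volume. Both functions are convex and piecewise linear, and $y'(u)\le1/(1-u)$. With $\theta=y'/(\tau x')$ we have $\psi(y)/\phi(x)=\tau\theta^{-1/(k-1)}$. Brunn-Minkowski for the sections gives
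\[ \frac{\vol(E+F)}{\vol E}\ge\int_0^1\big(1+\tau\theta^{-1/(k-1)}\big)^{k-1}(1+\tau\theta)\,du\ge1+\tau\int_0^1\big((k-1)\theta^{-1/(k-1)}+\theta\big)\,du. \]
The left-hand side is $1+k\tau+o(\tau)$. The last integrand is a convex function of $\theta$ with unique minimum $k$ at $\theta=1$, so $\theta\to1$ in measure. For fixed $\beta>0$, the function $\tau x'=y'/\theta$ is bounded on $[0,1-\beta]$ by its value at a point of $[1-\beta,1-\beta/2]$ where $\theta\ge1/2$. By bounded convergence, $\tau x(1-\beta)\le1+o(1)$.

Fix $\eps>0$. We have shown that $E$ has volume $o(\tau^{-k})$ above height $(1+\eps)/\tau$. Thus $\phi(x_0)=o(1/\tau)$, where $x_0=(1+2\eps)/\tau$. Choose positive $\sigma\to0$ with $\sigma\ge\tau\phi(x_0)/\eps$, and let $z\ge x_0$ minimise $\phi(z)+\sigma z$. Then $z\le(1+3\eps)/\tau$, and $\phi(x)\ge\phi(z)-\sigma(x-z)$ for $x\ge z$. It suffices to prove $H\le z+O(1+D)$, so we may assume $H>z+1$.

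Let $E_0$ be the part of $E$ below height $z$. Then $E_0+F$ lies below height $z+1$ and has volume at least
\[ \Phi(\vol E_0,\vol F)\ge\Phi(\vol E,\vol F)-(1+O(\tau))\int_z^H\phi^{k-1}. \]
At each height $x\in(z+1,H)$, the section of $E+F$ has volume at least $(\phi(x)+\psi(0))^{k-1}$. Since $\psi(0)=\Omega(1)$ and $\tau\phi(z)=o(1)$, there is a constant $c>0$ with
\[ D\ge c\int_{z+1}^H(1+\phi^{k-2})-2\phi(z)^{k-1}. \]
If $\phi(z)\le1$ we are done. Otherwise, $\phi\ge\phi(z)/2$ on $[z,z+\phi(z)/(2\sigma)]$. As $\sigma\to0$, this gives $c\int_{z+1}^H\phi^{k-2}\ge2\phi(z)^{k-1}$, and so $D\ge c(H-z-1)$.
\end{proof}

\subsection{Brunn-Minkowski in simplices}

For Theorem \ref{simplex} we need errors that are proportional to the number of missing points. The \emph{holes} of $X\sub\Delta^d_M$ are the points of $\Delta_M^d\sm X$, and its \emph{hole density} is $1-|X|/|\Delta_M^d|$. We will use that $|\Delta^d_m|/|\Delta^d_M|\ge(m/M)^d$ for $m\le M$.

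\begin{lem}\label{holes}
For all $d,R\ge1$ there is $C$ such that the following holds whenever $1/R\le M/M'\le R$. Let $X\sub\Delta^d_M$, $Y\sub\Delta^d_{M'}$ and $X+Y\sub\Delta^d_{M+M'}$ be non-empty, with hole densities $\alpha,\beta,\zeta$. Then, with $\kappa=1+C/M$,
\[ (M+M')(1-\zeta)^{1/d}\ge M(1-\kappa\alpha)_+^{1/d}+M'(1-\kappa\beta)_+^{1/d}. \]
\end{lem}

\begin{proof}
We use induction on $d$. For $d=1$, the sets $X$ and $Y$ have at most $M\min\{1,\kappa\alpha\}$ and $M'\min\{1,\kappa\beta\}$ holes. As $|X+Y|\ge|X|+|Y|-1$, the sumset has at most as many holes as $X$ and $Y$ together, which suffices.

Let $d\ge2$ and let $\eta>0$ be small in terms of $d$ and $R$. Since $\sum_i|\pi_iX|\le d^2|\Delta^d_M|/M$, and similarly for $Y$, Lemma \ref{GTlem} settles the case $\max\{\alpha,\beta\}\ge\eta$ if $C\ge Rd^2/\eta$. So assume $0<\max\{\alpha,\beta\}<\eta$, which forces $M$ to be large. After compressing, $X$, $Y$ and $X+Y$ are down-sets.

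Let $\alpha_s$ be the hole density of $X$ in the layer $\sum_ix_i=M-s$, which is a copy of $\Delta_{M-s}^{d-1}$. Define $\beta_t$ and $\zeta_r$ likewise. These three sequences are non-increasing. Indeed, the step from $x$ to $x+e_i$, taken with probability proportional to $x_i+1$, sends holes to holes and carries the uniform measure on one layer to that on the next. A hole of $X$ in layer $s$ forces $\alpha\ge(s/M)^d$. Hence $\alpha_s=\beta_s=0$ for $s\ge u:=\lfloor\min\{M,M'\}/10\rfloor$, and so $\zeta_r=0$ for $r\ge2u$.

Let $\kappa'=1+O(1/M)$ be large enough for the induction hypothesis to apply to all pairs of layers with $s,t<2u$. Put $\omega(x)=1-(1-x)_+^{1/(d-1)}$ and
\[ a_s=(M-s)\,\omega(\kappa'\alpha_s),\qquad b_t=(M'-t)\,\omega(\kappa'\beta_t),\qquad c_r=(M+M'-r)\,\omega(\zeta_r). \]
If $\alpha_s,\beta_t<1$, then $c_{s+t+1}\le c_{s+t}\le a_s+b_t$. The second inequality holds by induction when $s+t<2u$, and trivially otherwise. Define
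\[ X^*=\Big\{(\sigma,z)\in[0,M)\times\R_{\ge0}^{d-1}:\ \sum_iz_i<M-\sigma-a_{\lfloor\sigma\rfloor}\Big\}, \]
and define $Y^*$ and $Z^*$ in the same way from $(M',b)$ and $(M+M',c)$. Empty layers give empty sections, so $X^*+Y^*\sub Z^*$.

We compare these sets with the real simplices of sides $M$, $M'$ and $M+M'$. For $s=\lfloor\sigma\rfloor$, the section of $X^*$ at $\sigma$ misses a proportion $1-(1-a_s/(M-\sigma))_+^{d-1}$ of the corresponding section of its simplex. This is zero for $s\ge u$, and by concavity it is at most $(1+O(1/M))\alpha_s$ for $s<u$. For $s<u$, the relative volume of the slab $\lfloor\sigma\rfloor=s$ is $1+O(1/M)$ times the relative size of layer $s$. Thus, if $C$ is large, $X^*$ and $Y^*$ miss proportions at most $\kappa\alpha$ and $\kappa\beta$ of their simplices.

The section of $Z^*$ at $\sigma$ misses a proportion at least $\zeta_{\lfloor\sigma\rfloor}$. The relative volume of the region $\sigma\ge r$ is at most the relative size of the union of the layers with index at least $r$. As $\zeta_r$ is non-increasing, $Z^*$ therefore misses a proportion at least $\zeta$ of its simplex. Brunn-Minkowski for $X^*$ and $Y^*$ completes the induction.
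\end{proof}

We record a linear form of this bound for $d\le k$ and $R=2$. Expanding shows that $((1-\lambda)a^{1/d}+\lambda b^{1/d})^d\ge a+\lambda^d(b-a)$ for $0\le a\le b$ and $\lambda\in[0,1]$. Here $\lambda\ge1/3$, so Lemma \ref{holes} gives
\begin{equation}\label{linear}
\zeta\le(1+O(1/M))\,\mu(\alpha,\beta),\qquad\text{where }\ \mu(\alpha,\beta)=\max\{\alpha,\beta\}-3^{-k}|\alpha-\beta|.
\end{equation}
We deduce that the simplex is a strict local minimiser of the doubling.

\begin{lem}\label{local}
Suppose that $N\to\infty$ and that $A\sub\Delta^k_N$ meets every facet and has hole density $0<\alpha=o(1)$. Then eventually the hole density $\zeta$ of $A+A$ in $\Delta^k_{2N}$ is less than $\alpha$.
\end{lem}

\begin{proof}
We use the symmetric coordinates $x_0,\dots,x_k\ge0$ with sum $N$. Choose $\eta\to0$ with $\eta N\to\infty$ and $\alpha=o(\eta^k)$. A point of $\Delta^k_{2N}$ with all coordinates at least $\eta N$ is a sum of two points of $\Delta^k_N$ in $\Omega((\eta N)^k)$ ways, so it lies in $A+A$. We may therefore add to $A$ all points with every coordinate at least $\eta N$, without changing $A+A$. If no holes remain then $\zeta=0$ and we are done. Otherwise we continue with the enlarged set, and by symmetry we assume that a proportion at least $1/(k+1)$ of its holes have $x_0<\eta N$.

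Let $p_t$ be the proportion of $\Delta^k_N$ in the layer $x_0=t$, and $\alpha_t$ the hole density of $A$ in that layer. Define $q_r$ and $\zeta_r$ likewise for $A+A$. For $t\le N/2$ and $r\le N$ we have
\[ p_t,q_r=\Theta(1/N),\qquad q_{2t}+q_{2t+1}=(1+O(1/N))p_t,\qquad q_{r+1}-q_r=O(N^{-2}). \]
By averaging, we can choose $T\in[N/4,N/2]$ with $\lambda_0:=\max\{\alpha_{T-1},\alpha_T\}=O(\alpha)$. On the other hand, $\alpha^*:=\max_{t<T}\alpha_t=\Omega(\alpha/\eta)$. For $r<2T$, let $z_r$ be the minimum of $\mu(\alpha_s,\alpha_t)$ over $s,t\le T$ with $s+t=r$ and $\alpha_s,\alpha_t<1$, or $z_r=1$ if there is no such pair. By \eqref{linear}, $\zeta_r\le(1+O(1/N))z_r$.

Fix a level $\lambda\in(0,1)$, and call $t\le T$ \emph{good} if $\alpha_t\le\lambda$. Let
\[ J=\{t<T:\alpha_t>\lambda\},\qquad J'=\{r<2T:z_r>\lambda\},\qquad J''=\{2t,2t+1:t\in J\}. \]
No sum of two good indices lies in $J'$. So each element of $J'\sm J''$ has the form $2s+1$, where $s$ is good and $s+1$ is not. If $t$ is the next good index after $s$, we pair $2s+1$ with $s+t\in J''\sm J'$. These partners are distinct, and $q_{2s+1}-q_{s+t}=O((t-s-1)/N^2)$. At most one element is left unpaired, and none is if $\lambda\ge\lambda_0$. Hence
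\begin{equation}\label{level}
\sum_{r\in J'}q_r\le(1+O(1/N))\sum_{t\in J}p_t+O(1/N)\,\mathbf 1_{\lambda<\lambda_0}.
\end{equation}

We claim that for a proportion at least $3^{-k}$ of the levels $\lambda\in[\lambda_0,\alpha^*)$ there is a further element of $J''\sm J'$, which improves \eqref{level} by $\Omega(1/N)$. At these levels $J$ is non-empty, and $T-1$ and $T$ are good. If $J$ is not an initial interval, let $[s+1,t-1]$ be its last maximal interval. Then $s$ and $t+1$ are good, so we can take $s+t+1$. For given $t$, the levels with $J=[0,t-1]$, if any, form an interval $[\lambda_1,\lambda_2)$. Here $\lambda_1\ge\alpha_t$, and $\lambda_2=\alpha_s$ is the least of $\alpha_0,\dots,\alpha_{t-1}$. As $A$ meets the facet $x_0=0$, we have $\alpha_s<1$. Thus $z_{s+t}\le\lambda_2-3^{-k}(\lambda_2-\lambda_1)$, and we can take $s+t$ on a proportion $3^{-k}$ of this interval. This proves the claim.

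Integrating over $\lambda$, we obtain
\[ \sum_{r<2T}q_r\zeta_r\le\sum_{t<T}p_t\alpha_t+O(\alpha/N)-\Omega(\alpha^*/N). \]
The region $x_0\ge T$ is a copy of $\Delta^k_{N-T}$, so \eqref{linear} gives $\sum_{r\ge2T}q_r\zeta_r\le\sum_{t\ge T}p_t\alpha_t+O(\alpha/N)$. As $\alpha^*/\alpha\to\infty$, adding the two bounds gives $\zeta<\alpha$.
\end{proof}

\section{Proofs}\label{sec:proofs}

We first prove Theorems \ref{stab} and \ref{perim}, and then combine them to obtain the other results.

\begin{proof}[Proof of Theorem \ref{stab}]
We may pass to subsequences freely, so we assume that $\tau$ converges.

\emph{Unbalanced case: $\tau\to0$.}
Translate so that $0\in S$. Take $X$ and $\kappa\le(1+\tau)^k$ as in Lemma \ref{petridis}, and let $\ell=\lceil1/\tau\rceil$. Then $|\ell\cdot S|\le\kappa^\ell|L|=O(\ell^k|S|)$. By Theorem \ref{longrange}, $S$ lies in a progression of some rank $r$ and size $O(\ell^{k-r}|S|)$, which forces $r\le k$. As $S-S$ generates $\Z^k$, the generators of the progression form a basis of $\Z^k$. Thus $\vol\co(S)=O(|S|)$. We now use the coordinates of Lemma \ref{normal}, in which $S\subset[0,1]^k$ and $\|S\|=\Omega(1)$.

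Let $R=[-k,k]^k$. By Lemma \ref{generate}, $\Lambda\cap R\sub m_0\cdot(S-S)$ with $m_0=O(1)$. Fix $\beta>0$ with $\beta m_0|\Lambda\cap R|<|S|$. Since $|m\cdot S|=O(m^k|S|)$, there is $m=O(1)$ such that $Y=m\cdot S$ satisfies $|Y+S|\le(1+\beta)|Y|$. Then $|(Y+x)\sm Y|$ is at most $\beta|Y|$ for $x\in S-S$, and hence at most $\beta m_0|Y|$ for $x\in\Lambda\cap R$. By averaging, there is $y\in Y$ such that fewer than $|S|$ lattice points of $y+R$ lie outside $Y$. So for each $z\in\Lambda\cap[0,k]^k$, the set $y+z-S$ meets $Y$. In other words, $(m+1)\cdot S$ contains a translate of $\Lambda\cap[0,k]^k$.

Let $K=\co(S)$. It follows that
\[ \vol(X+kK)\le\|X+(m+1)\cdot S\|\le\kappa^{m+1}\|X\|\le(1+o(1))\|L\|. \]
By Carath\'eodory's theorem, $S+kK=K+kK$. Applying Lemma \ref{petridis} in each coset of $\Lambda$ and integrating, we get $\vol(X+kK+K)\le\kappa\vol(X+kK)$. Brunn-Minkowski now gives $\vol K\le\tau^k\vol(X+kK)\le(1+o(1))\|S\|$, as required.

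\emph{Balanced case: $\tau=\Omega(1)$.}
Lemma \ref{petridis}, used with $L$ and $S$ in both roles, shows that $L\cup S$ has bounded doubling. Take a progression as in Theorem \ref{freiman}. We may assume that $N_1,\dots,N_d\to\infty$ and that the other $N_i$ are constant. The hypothesis on hyperplanes implies that $g_1,\dots,g_d$ span $\R^k$, so $d\ge k$. For a large constant integer $M$, map the progression to $\Lambda=\prod_{i\le d}N_i^{-1}\Z$ by
\[ g_0+\sum_ix_ig_i\mapsto(x_1/N_1,\dots,x_d/N_d)+\sum_{i>d}M^ix_i\,e_1. \]
The image consists of boundedly many well-separated unit boxes. The images $\tilde L,\tilde S$ of $L,S$ have $|\tilde L+\tilde S|=|L+S|$. Along a subsequence, they converge in the Hausdorff metric to compact sets $K_L,K_S$, and the counting measures on $\tilde L$, $\tilde S$ and $\tilde L+\tilde S$, multiplied by $\det\Lambda$, converge weakly to densities $f,g,p\le1$ with positive integrals. We define each density at every point as the upper limit of its averages over small balls. Then $f$ and $g$ vanish outside $K_L$ and $K_S$. As $\tilde L+\tilde S$ contains the translates of each summand by the points of the other,
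\begin{equation}\label{max}
p(x+y)\ge\max\{f(x),g(y)\}\qquad\text{for all }x\in K_L,\ y\in K_S.
\end{equation}

Choose $\lambda\in(0,1)$ so that $F(x)=f((1-\lambda)x)$ and $G(y)=g(\lambda y)$ have equal integrals. Theorem \ref{PL} gives $(\int p)^{1/d}\ge(\int f)^{1/d}+(\int g)^{1/d}$. By hypothesis $\int p\le\Phi(\int f,\int g)$, so $d=k$ and equality holds. After translating $\tilde L$ and $\tilde S$ by fixed opposite vectors, $F=G=p$ is log-concave up to a null set. In particular, it is positive and continuous on the interior $U$ of its convex support.

By \eqref{max}, $p((1-\lambda)x+\lambda y)\ge p(x)$ for $x,y\in U$. Iterating gives $p(y)\ge p(x)$, so $p$ has a constant value $\alpha\le1$ on $U$. For $y\in K_S$, \eqref{max} also gives $(1-\lambda)U+y\sub\overline U$, so $y\in\lambda\overline U$. Thus $K_S=\lambda\overline U$, and similarly $K_L=(1-\lambda)\overline U$.

These limits are connected, so each of $\tilde L,\tilde S$ eventually lies in one box. As $S-S$ generates $\Z^k$, the vectors $g_1,\dots,g_k$ form a basis of $\Z^k$. Hence, up to translation, $\tilde L$ and $\tilde S$ are the images of $L$ and $S$ under one linear isomorphism $\Z^k\to\Lambda$. Since $\tau\to\lambda/(1-\lambda)$, the statement about widths follows. It remains to prove $\alpha=1$.

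Suppose that $s,s'\in\tilde S$ both tend to $y$. Any weak limit of $(\tilde L+s)\cup(\tilde L+s')$ is supported on $K_L+y$ and has density at most $\alpha$, so its mass is at most $\int f$. By compactness,
\begin{equation}\label{period}
\|(\tilde L+s-s')\sm\tilde L\|=o(1)\qquad\text{whenever }s,s'\in\tilde S\text{ and }|s-s'|=o(1).
\end{equation}
Let $R=[-\delta,\delta]^k$, where $\delta\to0$ slowly enough that the following hold: each $1/N_i$ with $i\le k$ is $o(\delta)$, the Hausdorff distance between $\tilde S$ and $K_S$ is $o(\delta)$, and $\tilde L$ has density at most $\alpha+o(1)$ in every translate of $R$. Any two points of $\tilde S$ are then joined by a chain in $\tilde S$ with steps in $D=(\tilde S-\tilde S)\cap R$, so $D$ generates $\Lambda$. By the pigeonhole principle, $|D|=\Omega(|\Lambda\cap R|)$. Lemma \ref{generate} and \eqref{period} give $\|(\tilde L+x)\sm\tilde L\|=o(1)$ uniformly for $x\in\Lambda\cap R$. So the density of $\tilde L$ in $z+R$, averaged over $z\in\tilde L$, tends to $1$. Hence $\alpha=1$.
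\end{proof}

\begin{proof}[Proof of Theorem \ref{perim}]
Call a constant $\lambda$ \emph{admissible} for $S$ if
\[ \|L+S\|\ge\Phi\big(\|L\|,\|S\|-\lambda h-o(h)\big) \]
for all sequences $L\subset\Lambda$ with $\|L\|=\Omega(1)$. The error is then uniform over all $L$ with $\|L\|\ge c$, for any fixed $c>0$. We must show that $\Per(K)/2$ is admissible.

Let $v$ be a frame. The orthogonal projection of $\Lambda$ along $v_i$ has covolume $\det\Lambda/|v_i|$ and a fundamental domain of diameter $O(h)$. By Cauchy's projection formula, the number of lines parallel to $v_i$ that meet $S$, multiplied by $\det\Lambda$, is therefore at most $\frac h2\int_{\partial K}|\nu\cdot\bar v_i|+o(h)$. So Lemma \ref{GTlem} in the basis $v$ shows that
\begin{equation}\label{oneframe}
\tfrac12\textstyle\int_{\partial K}\gamma_v\ \text{ is admissible for }S.
\end{equation}
Our task is to let the frame vary along $\partial K$. Say that $S$ is \emph{solid} if, for each compact subset of the interior of $K$, it eventually contains all lattice points of that subset. We run the argument below twice, first for solid $S$ and then in general. The two runs differ only in Step 5.

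\emph{Step 1: cutting $K$.}
Fix $\eps>0$. By Lemma \ref{gap}, $\gamma$ vanishes on all but countably many unit vectors. So we can take an arbitrarily fine grid formed by $k$ families of parallel hyperplanes whose normals have $\gamma=0$. We call those that meet the interior of $K$ \emph{walls}. They cut $K$ into convex bodies $U$, which we call \emph{rooms}. If the grid is fine enough, we can assign frames $v^U$ to the rooms so that
\begin{equation}\label{rooms}
\sum_U\int_{U\cap\partial K}\gamma_{v^U}\le\Per(K)+\eps.
\end{equation}
Indeed, the $\gamma_v$ are continuous, so $\gamma$ is the infimum of countably many of them. Hence some finite family of frames has $\int_{\partial K}\min_v\gamma_v\le\Per(K)+\eps/2$. In each room containing a regular point of $\partial K$, choose the member of this family that is best at one such point. Elsewhere choose arbitrarily. Almost every boundary point is regular, and the normal is continuous at such points, so \eqref{rooms} follows by dominated convergence.

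Now fix $\delta>0$, small in terms of these choices. Cut each room $U$ by a grid of parallelotopes of side $\delta$ whose edges have the limiting directions of $v^U$. We call the resulting convex bodies \emph{cells}. A cell is \emph{plain} if it meets no wall, \emph{bad} if it meets a wall and also meets $\partial K$ or a second wall, and a \emph{wall cell} otherwise. A wall cell lies in the interior of $K$ and is the intersection of a parallelotope with a half-space.

Since each wall meets the interior of $K$, the points near $K$ that are within $O(\delta)$ both of a wall and of $\partial K$ or a second wall have volume $O(\delta^2)$. Thus there are $O(\delta^{2-k})$ bad cells, and their total surface area is $O(\delta)$. For a cell $P$ in a room $U$, put
\[ \lambda_P=\tfrac12\int_{\partial P}\gamma_{v^U}, \]
except that for a wall cell we omit the part of $\partial P$ on the wall. Let $W$ be the sum over all rooms $U$ of the integral of $\gamma_{v^U}$ over the cuts made inside $U$. Each of these cuts has cells on both sides, so
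\begin{equation}\label{cost}
\sum_P\lambda_P\le W+\tfrac12(\Per(K)+\eps)+O(\delta).
\end{equation}

\emph{Step 2: cutting $S$.}
We arrange the cuts in a binary tree with root $K$, using first the walls and then the grid hyperplanes of each room. A piece is cut only if the hyperplane meets its interior. The leaves of this tree are the cells.

Each grid hyperplane of a room $U$, with normal $\nu$ say, is a limit of lattice hyperplanes parallel to $k-1$ of the vectors of $v^U$. Consecutive lattice hyperplanes in this family are $h\gamma_{v^U}(\nu)+o(h)$ apart. Let $\beta=(h+\|(\Lambda\cap K)\sm S\|)^{1/2}=o(1)$. Among $\lceil\beta/h\rceil$ consecutive ones, we can choose a hyperplane $H$ with $\|(\Lambda\cap K\cap H)\sm S\|\le\beta h=o(h)$. Replace each grid hyperplane by such an $H$ converging to it, and leave the walls unchanged.

The modified tree divides $\R^k$ into closed convex polyhedra $\hat P$, one for each cell $P$, and $S_P:=S\cap\hat P\to P$. Whenever a piece is cut by $H$, its points on $H$ belong to both halves. By the choice of $H$, their mass is at least $h\gamma_{v^U}(\nu)$ times the area of the cut, minus $o(h)$. Hence $\sum_P\|S_P\|\ge\|S\|+hW-o(h)$. Setting $b_P=\|S_P\|-\lambda_Ph$ and using \eqref{cost}, we see that $W$ cancels:
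\begin{equation}\label{total}
b:=\sum_Pb_P\ge\|S\|-\tfrac h2\big(\Per(K)+\eps+O(\delta)\big)-o(h).
\end{equation}

\emph{Step 3: cutting $L$.}
Let $Q=\prod_i[0,h_i)$ and $E=L+Q$, so that $\vol E=\|L\|$ and $\vol(E+S)=\|L+S\|$. Put $\ell_P=\|L\|\,b_P/b$. Working down from the root, translate the hyperplane at each node of the modified tree so that the resulting polyhedra $P'$ satisfy $\vol(E\cap P')=\ell_P$. Any two of the sets $P'+\hat P$ are separated by a hyperplane parallel to the cut at their last common ancestor. It is therefore enough to show that every cell satisfies
\begin{equation}\label{cell}
\vol\big((E+S)\cap(P'+\hat P)\big)\ge\Phi(\ell_P,b_P-o(h)).
\end{equation}
Indeed, $\Phi$ is homogeneous and each $b_P/b$ is $\Omega(1)$, so summing gives $\|L+S\|\ge\Phi(\|L\|,b-o(h))$. The theorem then follows from \eqref{total} by letting $\delta\to0$ and then $\eps\to0$.

\emph{Step 4: \eqref{cell} holds if $\lambda_P$ is admissible for $S_P$.}
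We may assume $|L+S|=O(|L|)$, as otherwise there is nothing to prove. We claim that every slab of width $O(h)$ contains $O(h|L|)$ points of $L$. Each translate of the slab contains a proportion $O(h)$ of $S$. So there are $\Omega(1/h)$ points of $S$ that move the slab to pairwise disjoint positions, and the claim follows from the bound on $|L+S|$.

For $q\in Q$, let $L_q=L\cap(P'-q)$. The mean of $\|L_q\|$ over $q\in Q$ is $\ell_P$. As $P'$ has boundedly many facets, the claim gives $\|L_q\|=(1+O(h))\ell_P$. By Taylor's theorem, the mean of $\|L_q\|^{i/k}$ is $(1-O(h^2))\ell_P^{i/k}$ for $0<i<k$. Splitting into cosets of $\Lambda$ and expanding $\Phi$ binomially, we obtain
\[ \vol\big((E\cap P')+S_P\big)=\mathbb E_q\|L_q+S_P\|\ge\mathbb E_q\Phi(\|L_q\|,b_P-o(h))\ge\Phi(\ell_P,b_P-o(h)). \]
In the last step the factors $1-O(h^2)$ are absorbed in the second argument. This proves \eqref{cell}. By \eqref{oneframe}, this step covers all plain and bad cells.

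\emph{Step 5: wall cells.}
Let $P$ be a wall cell in a room $U$. As $\gamma$ vanishes at the normal of the wall, $\lambda_P\ge\Per(P)/2$. As $P$ lies in the interior of $K$, the polyhedra $\hat P$ converge to $P$.

Suppose first that $S$ is solid. Then $S$ contains every lattice point of $\hat P+Q-Q$, so $E+\hat P\sub E+S$. The left-hand side of \eqref{cell} is thus at least $\vol((E\cap P')+\hat P)\ge\Phi(\ell_P,\vol\hat P)$. Lemma \ref{count} gives $\vol\hat P\ge b_P-o(h)$. This completes the proof of the theorem for solid sets.

Now let $S$ be arbitrary. After changing the signs of some vectors of $v^U$, the cell $P$ is a down-set in the orthant spanned by the limiting directions at a corner of its parallelotope. Choose lattice points tending to this corner whose orthants, spanned by $v^U$, contain $S_P$. Compress $S_P$ in these coordinates. Points only move down, so $S_P^\downarrow\to P$. Moreover, $S_P^\downarrow$ is solid: if it missed a lattice point in a fixed compact subset of the interior of $P$, it would miss all lattice points of $P$ above that point, and these have mass $\Omega(1)$. By the solid case, $\lambda_P$ is admissible for $S_P^\downarrow$. Compressing both summands does not enlarge a sumset, so $\lambda_P$ is admissible for $S_P$, and Step 4 applies.
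\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that for some $k$ and $\eps$ there is a sequence of counterexamples with $C\to\infty$. Let $(L,S)=(A,B)$ if $|A|\ge|B|$, and $(L,S)=(B,A)$ otherwise. Then $\tau=(|S|/|L|)^{1/k}\le1$ and $|L+S|\le(1+\tau)^k|L|$. We may assume that $\tau$ converges and that the same alternative holds throughout. If $L=B$, then the hypothesis on $|A|$ gives $n\tau^{k-1}\to\infty$.

We first show that the least number $m$ of parallel hyperplanes covering $S$ tends to infinity. This is clear if $S=B$, so let $L=B$. As $|S|\ge2$ we have $m<|S|$. Thus one of the $m$ hyperplanes contains a set $S_0\sub S$ with $|S_0|\ge\max\{2,|S|/m\}$. The set $L$ has more than $n$ non-empty sections parallel to this hyperplane, and adding $S_0$ enlarges each by at least $|S_0|-1$. Hence
\[ \frac{n|S|}{2m}\le|L+S|-|L|\le2^k\tau|L|, \]
and so $m\ge n\tau^{k-1}/2^{k+1}\to\infty$.

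Change coordinates so that $S\subset\Z^k$ and $S-S$ generates $\Z^k$, and let $\xi_1$ attain the lattice width of $S$. The set $L$ may now meet several cosets of $\Z^k$. We translate its parts into $\Z^k$, far apart in the direction $\xi_1$. This preserves $|L|$ and $|L+S|$, and does not decrease the number of values of $\xi_1$ on $L$. By Theorem \ref{stab}, in the coordinates of Lemma \ref{normal} we have $S\to K$ for some convex body $K$.

Every non-zero $\xi\in\Lambda^*$ has $w_S(\xi)\ge1/h$, so
\begin{equation}\label{width}
w_K(\xi)\ge1\qquad\text{for all non-zero }\xi\in\Gamma.
\end{equation}
Thus $\gamma\le w_K$ by Lemma \ref{gap}, and Lemma \ref{centroid} gives
\begin{equation}\label{iso}
\Per(K)\le\int_{\partial K}w_K(\nu)\le k(k+1)\vol K.
\end{equation}
By Theorem \ref{perim},
\[ |L+S|^{1/k}\ge|L|^{1/k}+|S|^{1/k}-\tfrac{k+1+o(1)}2\,h|S|^{1/k}. \]
To reach a contradiction, it remains to check that $h|S|^{1/k}\le(1+o(1))|B|^{1/k}/n$. If $S=B$, this holds because the lattice width $1/h$ is at least $n$.

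If $L=B$, we need $nh\le(1+o(1))/\tau$. The first coordinate takes more than $n$ values on $L$, so $w_L(e_1)\ge nh$, while $w_S(e_1)=1$. For $\tau=\Omega(1)$ we are therefore done by Theorem \ref{stab}. For $\tau\to0$, translate $L$ into the positive orthant and form $E$ and $F$ from $L$ and $S$ as in Lemma \ref{GTlem}, scaled to $\Lambda$. Then $E$ has height at least $nh$, $F\sub[0,1]^k$ and $\vol F=\|S\|-O(h)$. Also
\[ \vol(E+F)\le\Phi(\|L\|,\|S\|)\le\Phi(\vol E,\vol F)+O(h\tau^{1-k}). \]
Lemma \ref{height} gives $nh\le(1+o(1))/\tau+O(h\tau^{1-k})$. The last term is $o(nh)$ because $n\tau^{k-1}\to\infty$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $B$ not be covered by $n$ parallel hyperplanes, and put $r=|A|/|B|$. As $|A+B|\ge\max\{|A|,|B|\}$, we always have $e\le\min\{1,r^{1/k}\}$. If $|A|\ge2$, then by Theorem \ref{main} either $e=O_k(1/n)$ or $r=O_k(n^{-k/(k-1)})$. In both cases
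\[ e=O_k(n^{-1/(k-1)})\qquad\text{and}\qquad ne=O_k(1+r^{-(k-2)/k}). \]
The first bound is attained by example (iii), which gives the statement for $|A|\ge2$.

If $|A|=1$, then $e=|B|^{-1/k}$ and $|B|\ge n+k$, with equality in example (ii). So singletons satisfy Ruzsa's inequality precisely when $n+k\ge\eps^{-k}$. Under the condition $t|B|\le1$, the largest value of $ne$ that they give is $(m-k)m^{-1/k}$, where $m=\lfloor1/t\rfloor$. For small $\eps$ and $t$, these constraints dominate those from $|A|\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simplex}]
Write $\rho(n)=\prod_{i=1}^k\frac{2n+i}{n+i}$ for the doubling of $\Delta^k_n$. This is strictly increasing in $n$. Suppose that $n\to\infty$, that $A$ is not covered by $n$ parallel hyperplanes, and that $|A+A|\le\rho(n)|A|$. It suffices to show that $A$ is an affine copy of $\Delta_n^k$ along a subsequence.

As in the proof of Theorem \ref{main}, with $L=S=A$, we may assume that $A\to K$, that $h\le1/n$, and that \eqref{width} and \eqref{iso} hold. Theorem \ref{perim} gives
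\[ 2^k\Big(1-\frac{h\Per(K)}{4\vol K}-o(h)\Big)\le\rho(n)=2^k\Big(1-\frac{k(k+1)+o(1)}{4n}\Big), \]
so both inequalities in \eqref{iso} are equalities. By Lemma \ref{gap}, the normal at almost every point of $\partial K$ is then parallel to some $\xi\in\Gamma$ with $w_K(\xi)=1$. There are finitely many such $\xi$, so $K$ is a polytope and $\Gamma$ has full rank. By Lemma \ref{centroid}, $K$ is a pyramid over each of its facets, and hence is a simplex.

The linear parts $\xi_0,\dots,\xi_k$ of the barycentric coordinates of $K$ are its inner normals of width $1$, so they belong to $\Gamma$. If $\xi_1,\dots,\xi_k$ were not a basis of $\Gamma$, then $\Gamma$ would contain a non-zero vector $\sum_{i\ge1}c_i\xi_i$ with all $c_i\in[0,1)$. Its width would be $\max_ic_i<1$, contrary to \eqref{width}.

Use the corresponding basis of $\Lambda^*$ as integer coordinates. Translate $A$ so that each coordinate has minimum $0$, and let $N$ be the largest coordinate sum on $A$. Then $A\sub\Delta^k_N$ meets every facet and has hole density $o(1)$. It is covered by $N+1$ parallel hyperplanes, so $N\ge n$. If $A\ne\Delta_N^k$, then Lemma \ref{local} gives $|A+A|/|A|>\rho(N)\ge\rho(n)$, a contradiction. Therefore $A=\Delta^k_N$, and $\rho(N)\le\rho(n)$ forces $N=n$.
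\end{proof}

\section{Concluding remarks}\label{sec:end}

A lower bound on $n$ is necessary in Theorems \ref{main} and \ref{simplex}. The generic set $G$ of example (ii) has doubling $(n+k+1)/2$. For $k=3$ and $n=2$ this is $3$, whereas the simplex has doubling $7/2$. For $k\ge4$ and $n=2^k$ it is less than $2^k-k(k+1)/4\le\rho(n)$, so $n_0>2^k$ in Theorem \ref{simplex}. The same set shows that $c_{k,1}=\Omega(2^k/k)$. Thus for large $k$ the best constant in Theorem \ref{old} at $t=1$ is governed by bounded values of $n$, and we have not determined it.

Our compactness arguments give no explicit upper bound on $C$ or $n_0$, which leaves the following problem.

\begin{quest}
Does Theorem \ref{simplex} hold with $n_0=2^{k+1}$?
\end{quest}

\end{document}
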